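# A Rao theorem up to deformation, in every codimension

Claude

*Autonomous unpublished manuscript*

## Introduction

In codimension two, liaison is governed by Rao's theorem ([R1], [R2]).

**Rao's theorem.** *Two locally Cohen–Macaulay subschemes of pure codimension 2 in $\mathbf P^n$ are evenly linked if and only if the bundles in their resolutions of type N are stably isomorphic up to twist.*

Hartshorne, Martin-Deschamps and Perrin extended this to flat families over a local base [HMDP1]. They then used it to study how one liaison class of space curves specializes to another [HMDP2]. A central question in this programme is whether the Hilbert scheme, which is connected [H1], stays connected when one keeps only the Cohen–Macaulay subschemes. The answer is yes for space curves of degree at most 4 ([N], [NS]). Smooth space curves [HLS] and the curves of certain liaison classes (see [H2]) are known to lie in the connected component of the extremal curves.

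In higher codimension Rao's theorem fails, and liaison by complete intersections has many more invariants ([HU], [KMMNP]).

We determine here which liaison classes can be joined by Cohen–Macaulay deformations. The answer has the same form in every dimension and every codimension at least two, and on every smooth projective variety.

Let $X$ be smooth, connected and projective of dimension $n$, with hyperplane class $H$. Let $K_d(X)$ be the Grothendieck group of coherent sheaves of dimension $\le d$, modulo flat deformation. Let $\Lambda$ be the subgroup generated by the twists of the complete intersections of dimension $d$.

**Theorem 3.1.** *Let $Z,Z'\subset X$ be Cohen–Macaulay of pure dimension $d$, with $1\le d\le n-2$. The following are equivalent:*

*i) $Z$ and $Z'$ are evenly linked to subschemes lying in the same connected component of the Hilbert scheme of Cohen–Macaulay subschemes of $X$;*

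*ii) $[\mathcal O_Z]=[\mathcal O_{Z'}(h)]$ in $K_d(X)/\Lambda$ for some integer $h$.*

For projective space this group is zero. So the connectedness theorem holds for Cohen–Macaulay subschemes up to liaison.

**Corollary 3.2.** *Any two Cohen–Macaulay subschemes of $\mathbf P^n$ of the same pure dimension $d$, $1\le d\le n-2$, satisfy i).*

For a curve $C$, put $\nu(C)=-2\chi(\mathcal O_C)-(K_X+(n-1)H)\cdot C$. When $C$ is smooth, this is the degree of the twisted normal bundle $N_C(-1)$.

**Corollary 3.3.** *Two curves $C,C'\subset X$ satisfy i) if and only if the cycle $C-C'$ is algebraically equivalent to an integral multiple of $H^{n-1}$ and*
$$\nu(C)\equiv\nu(C')\pmod{2\gcd(\deg C,\deg X)}.$$

For curves one can moreover take all the deformations to be smooth.

**Theorem 4.1.** *Two smooth curves in $X$, $n\ge3$, satisfy the conditions of 3.3 if and only if one can pass from one to the other by even liaisons and deformations through smooth curves. Three such deformations suffice, and one if $n=3$.*

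For example, every smooth curve in $\mathbf P^n$ is equivalent to a line in this sense. By [Ce], a very general complex curve of genus $\ge3$ in its Jacobian is not equivalent to its image under $-1$.

The links are part of all these statements. We make no claim about the connectedness of an individual Hilbert scheme.

To prove 3.1, we first make the two classes equal by basic double links. We then place $Z$, $Z'$ and all the relations between them on one singular complete intersection of dimension $d+2$. There we deform maximal Cohen–Macaulay sheaves instead of subschemes.

The resolutions we use are Cohen–Macaulay approximations [AB]. Their relation to liaison (2.4) is Rao's argument; see [CH] for singular ambient schemes. Basic double links were used to adjust numerical invariants in [MN]. The proof of 4.1 also uses a theorem of Kollár and Tian on maps from nodal curves [KT], and Hironaka's method of smoothing by residuation [Hi].

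## 0. Notation and recalled facts

The ground field is algebraically closed, of any characteristic. We fix $X$ as above, with $\mathcal O(1)$ very ample, and put $c=n-d$. A *form* of degree $a$ is a section of $\mathcal O_X(a)$. A *complete intersection* is cut out by a regular sequence of forms of positive degrees. A sheaf is *split* if it is a finite direct sum of sheaves $\mathcal O(j)$. A *curve* is a Cohen–Macaulay scheme of pure dimension 1, not necessarily connected.

Let $Z$ be Cohen–Macaulay of pure dimension $d$, contained in a complete intersection $D\ne Z$ of multidegree $a=(a_1,\dots,a_c)$. The residual scheme $Z_1$ has ideal $\mathcal I_D:\mathcal I_Z$, and is said to be *linked* to $Z$. By [PS], $Z_1$ is Cohen–Macaulay of pure dimension $d$ and its residual is $Z$. With $|a|=\sum a_i$, there is an exact sequence
$$0\to\omega_{Z_1}\otimes\omega_X^{-1}(-|a|)\to\mathcal O_D\to\mathcal O_Z\to0.\tag{0.1}$$
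*Even liaison* is the equivalence relation generated by pairs of links.

A *chain* is a finite sequence of subschemes in which any two consecutive terms are fibres of a flat family over an irreducible variety. Chains of sheaves, or of maps, are defined in the same way. If all the terms have some open property, we can shrink the bases so that all the fibres have it. Thus two Cohen–Macaulay (resp. smooth) subschemes are joined by a chain of such subschemes exactly when they lie in one connected component of the corresponding open subset of the Hilbert scheme.

## 1. Liaison and the group $K_d(X)$

### a) Two lemmas on links

**Lemma 1.1.** *Let $Z_0,\dots,Z_k$ be a chain of Cohen–Macaulay subschemes of pure dimension $d$. For $a\gg0$, and for any complete intersections $D_i\supset Z_i$ of $c$ forms of degree $a$, the residual schemes form a chain.*

*Proof.* Consider one family of the chain, with base $B$. For $a\gg0$, the $c$-tuples of forms of degree $a$ vanishing on a fibre form a vector bundle over $B$. The regular sequences form an irreducible open subset of it.

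On each fibre $\mathcal Ext^1_{\mathcal O_D}(\mathcal O_Z,\mathcal O_D)=0$. So $\mathcal Hom(\mathcal O_Z,\mathcal O_D)$ commutes with base change, and the residual schemes form a flat family (cf. [Kp] and [HMDP1], 1.4). ∎

**Lemma 1.2.** *Let $S$ be a complete intersection of dimension $d+1$. Let $Z,Z'\subset S$ have dimension $d$, with $Z$ Cohen–Macaulay of pure dimension. If there is an isomorphism $u:\mathcal I_{Z,S}\to\mathcal I_{Z',S}(e)$, then $Z'$ is Cohen–Macaulay of pure dimension $d$ and evenly linked to $Z$.*

*Proof.* The sheaf $\mathcal I_{Z,S}$ is maximal Cohen–Macaulay on $S$, which gives the first assertion. The map $u$ is multiplication by a rational section that is invertible at the generic points of $S$.

Choose a form $G$ of large degree that vanishes on $Z$ and is not a zero divisor on $S$. Then $u(G)$ lifts to a form $G'$. On $S$ we have $(G):\mathcal I_{Z,S}=(G'):\mathcal I_{Z',S}$, so $Z$ and $Z'$ are linked to the same scheme. ∎

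In particular, let $\ell$ be a general linear form. The ideal $\ell\,\mathcal I_Z+\mathcal I_S$ defines a scheme $Z'$ evenly linked to $Z$, called a *basic double link* of $Z$ on $S$. There is an exact sequence
$$0\to\mathcal O_Z(-1)\to\mathcal O_{Z'}\to\mathcal O_{S\cap\{\ell=0\}}\to0.\tag{1.1}$$

### b) The group $K_d(X)$

**Definition 1.3.** The group $K_d(X)$ is the quotient of the Grothendieck group of coherent sheaves of dimension $\le d$ on $X$ by the elements
$$[\mathcal O_{V_b}(j)]-[\mathcal O_{V_{b'}}(j)].\tag{1.2}$$
Here $b,b'$ are points of a smooth connected affine curve $B$, and $V\subset X\times B$ is an integral closed subscheme of dimension $\le d+1$ that dominates $B$.

This is a $\mathbf Z[z^{\pm1}]$-module, with $z$ acting by $\otimes\,\mathcal O(-1)$. Put $[a]=1+z+\dots+z^{a-1}$. Let $\lambda$ be the class of a linear section of $X$ of dimension $d$, and put $\Lambda=\mathbf Z[z^{\pm1}]\lambda$.

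**Proposition 1.4.**

*1) The class in $K_d(X)$ is constant in any flat family of sheaves of dimension $\le d$ with connected base.*

*2) The element $(1-z)^{d+1}$ annihilates $K_d(X)$.*

*3) A complete intersection of multidegree $a$ has class $[a_1]\cdots[a_c]\lambda$.*

*4) Suppose $Z_2$ is obtained from $Z$ by two links, in $D$ and then in $D'$, of multidegrees $a$ and $a'$. Then*
$$z^{-|a|}\big([\mathcal O_Z]-[\mathcal O_D]\big)=z^{-|a'|}\big([\mathcal O_{Z_2}]-[\mathcal O_{D'}]\big).$$

*Proof.* 1) We may assume that the base is a smooth affine curve $B$. Filter the family with quotients $\mathcal O_V(j)$, with $V$ integral, and take derived fibres. A subscheme $V$ contained in a fibre contributes zero. The others contribute constant classes, by (1.2).

2) The group is generated by the classes $[\mathcal O_V(j)]$ with $V\subset X$ integral. The class $(1-z)[\mathcal O_V]$ is that of a general hyperplane section of $V$, which has smaller dimension.

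3) By 1), we may take the equations to be powers of linear forms. Then filter by monomials.

4) By (0.1), both sides equal $-[\omega_{Z_1}\otimes\omega_X^{-1}]$, where $Z_1$ is the intermediate scheme. ∎

### c) Making two classes equal

**Proposition 1.5.** *If $Z,Z'$ satisfy condition ii) of 3.1, they are evenly linked to subschemes with the same class in $K_d(X)$. If $Z,Z'$ are smooth curves, these subschemes can be taken to be reduced local complete intersections.*

*Proof.* By (1.1), a basic double link multiplies the class modulo $\Lambda$ by $z$. After applying $|h|$ of them to one of the two schemes, we may assume
$$[\mathcal O_{Z'}]-[\mathcal O_Z]=q\lambda,\qquad q\in\mathbf Z[z^{\pm1}].$$
We perform these links on complete intersections $S\supset Z$ and $S'\supset Z'$, each defined by $c-1$ general forms of the same large degree $b$. The new schemes still lie on $S$ and $S'$.

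Since $[b+1]-[b]=z^b$, the elements $[b]^{c-2}$ and $[b+1]^{c-2}$ generate the unit ideal of $\mathbf Z[z^{\pm1}]$. Also, any $d+1$ consecutive powers of $z$ span $\mathbf Z[z^{\pm1}]/(1-z)^{d+1}$. We can therefore write
$$q\lambda=\sum_{t=1}^T\varepsilon_t\,z^{e_t}[b_t]^{c-2}\lambda,$$
where $\varepsilon_t=\pm1$, and where the sequences $e_t\ge b$ and $b_t\in\{b,b+1\}$ are nondecreasing.

Define $s_t,s'_t$ by
$$\{s_t,s'_t\}=\{e_t+t,\ e_t+t+1\},\qquad s_t-s'_t=\varepsilon_t.$$
Both sequences are nondecreasing.

Multiply the equations of $S$ successively by general linear forms. This gives complete intersections $S\subset S_1\subset\dots\subset S_T$, with $S_t$ of multidegree $(s_t,b_t,\dots,b_t)$. Put $Z_0=Z$, and let $Z_t$ be a basic double link of $Z_{t-1}$ on $S_t$. By (1.1) and 1.4,
$$z^{-T}[\mathcal O_{Z_T}]=[\mathcal O_Z]+\sum_t z^{-t}[s_t][b_t]^{c-2}\lambda .$$
Do the same for $Z'$, using the $s'_t$. Since $z^{-t}([s_t]-[s'_t])=\varepsilon_tz^{e_t}$, we get $[\mathcal O_{Z_T}]=[\mathcal O_{Z'_T}]$.

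Now suppose we start with smooth curves. By [AK] we may assume that every subset of the equations of $S$ defines a smooth variety. Then each $S_t$ is reduced. By induction, at each step the current curve is a reduced local complete intersection, and the surface is smooth at its generic points. Indeed, the step adds a general hyperplane section of the surface, and this section meets the curve only at smooth points of both the curve and the surface. The same holds for $S'$. ∎

## 2. Cohen–Macaulay sheaves and resolutions of type N

In this section $Y\subset X$ is a normal complete intersection of dimension $d+2$; if $c=2$, then $Y=X$. It is integral and Gorenstein.

A *CM sheaf* is a maximal Cohen–Macaulay sheaf on $Y$. It is locally free on the smooth locus, so it has a determinant in $\mathrm{Cl}(Y)$.

Let $G_0(Y)$ be the Grothendieck group of coherent sheaves on $Y$. Let $\Xi\subset G_0(Y)$ be the subgroup generated by the classes $[\mathcal O_Y(j)]$ and by the elements (1.2) with $V\subset Y\times B$.

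### a) Deformations of CM sheaves

Write $\mathcal N\sim\mathcal N'$ if the two sheaves are joined by a chain of flat families whose fibres are all CM sheaves with the same determinant. This relation is compatible with direct sums.

**Proposition 2.1.** *Let $\mathcal N,\mathcal N'$ be CM sheaves with $[\mathcal N]-[\mathcal N']\in\Xi$. Then $\mathcal N\oplus\mathcal L\sim\mathcal N'\oplus\mathcal L'$ for some split sheaves $\mathcal L,\mathcal L'$.*

*Proof.* The conclusion defines an equivalence relation on CM sheaves. Let $\Gamma$ be the monoid of its classes under direct sum.

Given an exact sequence $0\to\mathcal N_1\to\mathcal N_2\to\mathcal N_3\to0$ of CM sheaves, multiply its extension class by $t\in\mathbf A^1$. This shows that $\mathcal N_2\sim\mathcal N_1\oplus\mathcal N_3$. Every CM sheaf is a quotient of a split sheaf, with CM kernel. So $\Gamma$ is a group.

CM sheaves are closed under extensions and under kernels of surjections, and every coherent sheaf has a finite resolution by them. By the resolution theorem ([Q], §4), the map from CM sheaves to $\Gamma$ extends to a homomorphism $G_0(Y)\to\Gamma$. It kills the classes $[\mathcal O_Y(j)]$.

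Let $V\subset Y\times B$ be as in (1.2). Resolve $\mathcal O_V(j)$ by split sheaves on $Y\times B$, and let $\mathcal M$ be the $(d+2)$-nd syzygy. It is flat over $B$ and has CM fibres. Their determinant is constant, because $V_b$ has codimension $\ge2$. Hence $\mathcal M_b\sim\mathcal M_{b'}$, and the homomorphism kills (1.2). It therefore kills $\Xi$. ∎

### b) Resolutions of type N

**Lemma 2.2.** *Let $Z\subset Y$ be Cohen–Macaulay of pure dimension $d$. There is an exact sequence*
$$0\to\mathcal P\to\mathcal N\to\mathcal I_{Z,Y}\to0$$
*with $\mathcal P$ split and $\mathcal N$ a CM sheaf.*

*Proof.* Put $\mathcal I=\mathcal I_{Z,Y}$. We have $\mathcal Hom(\mathcal I,\mathcal O_Y)=\mathcal O_Y$, and $\mathcal Ext^i(\mathcal I,\mathcal O_Y)=0$ for $i\ge2$.

For $m\gg0$, choose $r$ sections generating $\mathcal Ext^1(\mathcal I,\mathcal O_Y(m))$. They lift to global extension classes, because $H^2(\mathcal O_Y(m))=0$. The resulting extension $\mathcal N$ of $\mathcal I$ by $\mathcal O_Y(m)^r$ satisfies $\mathcal Ext^i(\mathcal N,\mathcal O_Y)=0$ for all $i>0$. So it is a CM sheaf. ∎

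Let $\mathcal N$ be a CM sheaf of rank $r+1$ with determinant $\mathcal O_Y(e)$, and let $\mathcal P$ be split of rank $r$. Call a map $\varphi:\mathcal P\to\mathcal N$ *good* if its cokernel is locally cyclic outside a closed subset of codimension $\ge2$.

**Lemma 2.3.** *A good map $\varphi$ is injective, and its cokernel is $\mathcal I_{Z(\varphi),Y}(h)$, where $Z(\varphi)$ is empty or Cohen–Macaulay of pure dimension $d$. In a flat family of such sheaves $\mathcal N$ over a reduced base, goodness is an open condition and the schemes $Z(\varphi)$ form a flat family.*

*Proof.* The cokernel $\mathcal Q$ has rank at least one, so it is invertible in codimension one. Hence $\varphi$ is injective, and
$$\operatorname{depth}\mathcal Q_y\ge\dim\mathcal O_{Y,y}-1\quad\text{for all }y.$$
So $\mathcal Q$ is torsion free. Its double dual is its determinant, which is some $\mathcal O_Y(h)$. Thus $\mathcal Q=\mathcal I_Z(h)$, where $Z$ has codimension $\ge2$ and $\operatorname{depth}\mathcal O_{Z,y}\ge\dim\mathcal O_{Y,y}-2$. This proves the first assertion.

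Openness follows from semicontinuity of fibre dimension. In a family of good maps, $\mathcal Q$ is flat, since $\varphi$ is injective on each fibre.

The maps $\mathcal Q\to\mathcal O_Y(h)$ are represented by the linear scheme of a coherent sheaf on the base ([EGA], 7.7.8). All its fibres have dimension one and the base is reduced, so this sheaf is invertible. Locally on the base there is therefore a map $\mathcal Q\to\mathcal O_Y(h)$ that is injective on every fibre. Its cokernel is flat. ∎

If $\mathcal N(m)$ is globally generated, a general map $\mathcal O_Y(-m)^r\to\mathcal N$ is good. This is the usual dimension count on the smooth locus of $Y$.

**Lemma 2.4.** *Take a resolution as in 2.2, with $\mathcal P$ of rank $r$. For $m\gg0$ and general $\varphi:\mathcal O_Y(-m)^r\to\mathcal N$, the scheme $Z(\varphi)$ is evenly linked to $Z$ in $X$.*

*Proof.* Let $\psi_1,\dots,\psi_r$ be the components of $\mathcal P\to\mathcal N$. On $Y_{\rm reg}\setminus Z$, the quotient of $\mathcal N$ by $\psi_{j+1},\dots,\psi_r$ is a bundle of rank $j+1$. So for general $\varphi$ each map
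$$(\varphi_1,\dots,\varphi_j,\psi_{j+1},\dots,\psi_r)$$
is good. Let $Z_j$ be the associated scheme. Then $Z_0=Z$ and $Z_r=Z(\varphi)$.

For $j\ge1$ and $m\gg0$, the scheme $Z_j$ is nonempty. Otherwise $\mathcal N$ would be an iterated extension of sheaves $\mathcal O_Y(i)$, one of them $\mathcal O_Y(-m)$. This would force $\mathrm{ch}_2(\mathcal N)\cdot H^d\ge m^2/2$.

The map $(\varphi_1,\dots,\varphi_j,\psi_j,\dots,\psi_r)$ has a nonzero determinant $F_j$, which is a section of $\mathcal O_Y(l)$ with $l$ large. So $F_j$ lifts to $X$, and it cuts out on $Y$ a complete intersection $S_j$ of dimension $d+1$.

Compute the cokernel of this map by dividing by $\varphi_j$ last, and then by dividing by $\psi_j$ last. It is a twist of $\mathcal I_{Z_{j-1},S_j}$, and also a twist of $\mathcal I_{Z_j,S_j}$. We conclude by 1.2. ∎

### c) Comparing two subschemes

**Proposition 2.5.** *Let $Z,Z'\subset Y$ be Cohen–Macaulay of pure dimension $d$, with $[\mathcal O_Z]-[\mathcal O_{Z'}]\in\Xi$. Then $Z$ and $Z'$ are evenly linked in $X$ to the two ends of a chain of Cohen–Macaulay subschemes. If $Y$ is smooth of dimension $\le5$, the chain can be taken to consist of smooth subschemes.*

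*Proof.* Choose resolutions as in 2.2, with middle terms $\mathcal N$ and $\mathcal N'$. We may add the same split sheaf to the first two terms of a resolution. So by 2.1 we may assume that there is a chain
$$\mathcal N=\mathcal N_0,\ \mathcal N_1,\ \dots,\ \mathcal N_k=\mathcal N'.$$
All fibres of its families have the same rank $r+1$ and the same determinant $\mathcal O_Y(e)$.

Take $m\gg0$ and general maps $\varphi^{(i)}:\mathcal O_Y(-m)^r\to\mathcal N_i$. Over the base of each family, the maps from $\mathcal O_Y(-m)^r$ to the fibres form a vector bundle. The good ones form an irreducible open subset of it. By 2.3, the schemes $Z(\varphi^{(i)})$ form a chain. By 2.4, its ends are evenly linked to $Z$ and $Z'$.

Suppose $Y$ is smooth. Then each $\mathcal N_i$ is a bundle, and for $m\gg0$ the sections of $\mathcal N_i(m)$ generate its 1-jets. A general $\varphi^{(i)}$ is therefore transverse to the stratification by rank (cf. [Kl]). The locus of rank $\le r-2$ has codimension 6. So $Z(\varphi^{(i)})$ is smooth when $\dim Y\le5$. ∎

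## 3. Rao's theorem up to deformation

### a) Statement

**Theorem 3.1.** *Let $Z,Z'\subset X$ be Cohen–Macaulay of pure dimension $d$, with $1\le d\le n-2$. The following are equivalent:*

*i) $Z$ and $Z'$ are evenly linked to the two ends of a chain of Cohen–Macaulay subschemes;*

*ii) $[\mathcal O_Z]=[\mathcal O_{Z'}(h)]$ in $K_d(X)/\Lambda$ for some $h$.*

*If $d=n-2\le3$, the chain in i) can be taken to consist of smooth subschemes.*

### b) Proof: necessity

By 1.4, the class modulo $\Lambda$ is constant along a chain, and a pair of links multiplies it by a power of $z$. So any succession of even liaisons and deformations preserves it up to twist.

### c) Proof: sufficiency

By 1.5 we may assume $[\mathcal O_Z]=[\mathcal O_{Z'}]$ in $K_d(X)$. This equality involves finitely many exact sequences of sheaves of dimension $\le d$, and finitely many subschemes $V_i\subset X\times B_i$ as in (1.2).

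Choose a subscheme $W\supset Z\cup Z'$ of dimension $d$ such that all these sheaves are $\mathcal O_W$-modules. Let $T$ be the reduced union of the closures of the images of the $V_i$ in $X$. Then $\dim T\le d+1$.

Let $Y$ be defined by $c-2$ general forms of large degree vanishing on $W\cup T$. It has dimension $d+2$ and is smooth away from $W\cup T$.

It is also smooth at the generic point of each $(d+1)$-dimensional component of $T$. Indeed, $W\cup T$ is smooth there, with conormal space of dimension $c-1$, so the $c-2$ general equations have independent differentials.

Thus $Y$ is regular in codimension one, hence normal. All the chosen relations live on $Y$, so $[\mathcal O_Z]-[\mathcal O_{Z'}]\in\Xi$. Proposition 2.5 gives i). If $d=n-2$, then $Y=X$, and 2.5 also gives the last assertion. ∎

In particular i) is an equivalence relation: any succession of even liaisons and Cohen–Macaulay deformations can be replaced by one with a single deformation.

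### d) Projective space and curves

*Proof of Corollary 3.2.* A subvariety of $\mathbf P^n$ of dimension $\le d$ degenerates flatly to a monomial subscheme. The structure sheaf of the latter is filtered by twists of structure sheaves of linear spaces of dimension $\le d$. These have classes $z^j(1-z)^i\lambda$. So $K_d(\mathbf P^n)=\Lambda$. ∎

*Proof of Corollary 3.3.* Let $A_1(X)$ be the group of 1-cycles modulo algebraic equivalence. The cycle class and the Euler characteristic define a map
$$K_1(X)\to A_1(X)\oplus\mathbf Z.$$
This is an isomorphism. It is clearly surjective. An element with algebraically trivial cycle is, modulo (1.2), a combination of classes of points ([F], §10.3). All points have the same class, with $\chi=1$.

So a class is determined by its cycle class and by $\nu$. The group $\Lambda$ is generated by $\lambda$ and $(1-z)\lambda$, whose invariants are $(H^{n-1},0)$ and $(0,-2\deg X)$. Multiplying $[\mathcal O_C]$ by $z$ fixes the cycle class and adds $2\deg C$ to $\nu$. Condition ii) is therefore the stated one. ∎

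### e) Odd liaison

Apply 3.1 to a scheme linked to $Z$, and use (0.1). It follows that one can pass from $Z$ to $Z'$ by Cohen–Macaulay deformations and an odd number of links if and only if, for some $h$,
$$[\mathcal O_{Z'}]+[\omega_Z\otimes\omega_X^{-1}(h)]\in\Lambda.$$

## 4. The case of smooth curves

### a) Statement

By a *smooth deformation* we mean a passage between two points of one connected component of the Hilbert scheme of smooth curves in $X$.

**Theorem 4.1.** *Let $n\ge3$. Two smooth curves $C,C'\subset X$ satisfy the conditions of 3.3 if and only if one can pass from $C$ to $C'$ by even liaisons and smooth deformations. Three smooth deformations suffice, and one if $n=3$.*

Necessity and the case $n=3$ were proved in §3. For $n\ge4$ the threefold $Y$ of §3 is singular in general. We shall replace it by a family of smooth threefolds.

### b) General residual curves

Put $P=X\times\mathbf P^N$ with $N\ge0$, and let $p:P\to X$ be the projection. Links in $P$ are taken with respect to $\mathcal O(1,1)$.

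**Lemma 4.2.** *Let $Z\subset P$ be a reduced local complete intersection curve. Let $C$ be a union of components of $Z$, possibly empty, which $p$ embeds as a smooth curve. Let $R$ be residual to $Z$ in a general complete intersection of forms of degree $a\gg0$.*

*1) The curve $R$ is smooth and $C\cup R$ is nodal. The map $p$ is finite on $R$, and no component of $R$ lies in $p^{-1}(p(Z))$.*

*2) Suppose that $p$ is finite on $Z$, and that no component of $Z$ outside $C$ lies in $p^{-1}(p(C))$. Then $p$ embeds $C\cup R$ in $X$.*

*Proof.* There are $r=n+N-1$ equations. For $a\gg0$, they can be prescribed arbitrarily in $\mathcal I_Z/\mathfrak m_x^2\mathcal I_Z$ and $\mathcal I_Z/\mathfrak m_y^2\mathcal I_Z$ at any two distinct points $x,y$.

For $x,y\notin Z$ we have the following counts.

| Event | Conditions | Dimension of the set of points |
|---|---|---|
| $R$ is singular at $x$ | $r+2$ | $r+1$ |
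| $x\in R$ and $dp$ is not injective on $T_xR$ | $\ge r+n$ | $r+1$ |
| $x\ne y$ lie on $R$ and $p(x)=p(y)$ | $2r$ | $\le n+2N$ |
| $x\in R$ and $p(x)\in p(Z)$ | $r$ | $\le N+1$ |

Since $n\ge3$, none of these events occurs for general equations.

Near a point $x\in Z$, write the equations as $A\cdot f$, where $f=(f_1,\dots,f_r)$ generates $\mathcal I_Z$. Then $x\in R$ exactly when $\det A(x)=0$. So a general $R$ avoids any given finite subset of $Z$, in particular the singular points of $Z$.

At a smooth point $x$ of $Z$, the 1-jets of $A$ with $\det A(x)=0$ form an irreducible hypersurface. On a dense open subset of it, the equations take the form $(f_1,\dots,f_{r-1},gf_r)$ after a change of generators, with $g$ a local parameter on $Z$. Then $R=V(f_1,\dots,f_{r-1},g)$ is smooth and meets $Z$ in a node. Its tangent line can be any line other than $T_xZ$. So on a smaller dense open subset we also have
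$$dp(T_xR)\not\subset dp(T_xZ).$$
The remaining jets have codimension $\ge2$, so general equations avoid them at every point of $Z$. This proves 1).

Under the hypotheses of 2), the pairs $x\ne y$ in $Z$ with $p(x)=p(y)$ form a set of dimension $\le1$. For both points to lie on $R$ is two conditions, so this does not happen. Moreover $R$ avoids the finite set $(Z\setminus C)\cap p^{-1}(p(C))$. Hence $p$ is injective on $C\cup R$ and on its Zariski tangent spaces. ∎

### c) Embedding an algebraic equivalence

We use the following result.

**Theorem** (Kollár–Tian, [KT], Theorem 1). *Let $C\to X$ and $C'\to X$ be morphisms from nodal curves whose image cycles are algebraically equivalent. Then there are a morphism $Q\to X$ from a nodal curve and a family of connected nodal curves mapping to $X$, over a connected curve, with two fibres $C\cup Q\to X$ and $C'\cup Q\to X$. These fibres are obtained from the disjoint unions by gluing points of $C$, resp. $C'$, to points of $Q$.*

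Given curves $C,C'$ in $P$, call a pair of curves $(Q,Q')$ a *complement* if the following hold:

- $Q$ has no component in common with $C$, and $Q'$ has none in common with $C'$;
- $Q$ is joined to $Q'$ by a chain of reduced local complete intersections;
- $C\cup Q$ is joined to $C'\cup Q'$ by such a chain.

**Lemma 4.3.** *Let $C,C'\subset X$ be algebraically equivalent smooth curves. For some $N$ they lift isomorphically to curves in $P$ that have a complement.*

*Proof.* Call a *polarized map* a connected nodal curve $\Gamma\to X$ together with a very ample line bundle $L$ such that $H^1(L)=0$.

*Claim.* Fix $\Gamma\to X$. Two polarizations of the same total degree, both of sufficiently large degree on each component, are joined by a chain of polarized maps.

If the multidegrees agree, we use a component of $\mathrm{Pic}(\Gamma)$. It remains to move one unit of degree across a node. Let $\tilde\Gamma$ be the normalization of $\Gamma$ at that node, with preimages $q_1,q_2$. Let $M$ be a line bundle on $\Gamma$ of large degree on each component.

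Take a smooth connected neighbourhood $B$ of $q_1$ in $\tilde\Gamma$. Blow up $\tilde\Gamma\times B$ at $(q_1,q_1)$, and glue the strict transform of $q_1\times B$ to $q_2\times B$. Pull back the map to $X$. Pull back $M$ as well, and twist it by the strict transform of the diagonal.

The fibre over a general $x\in B$ is $(\Gamma,M(x))$. The fibre over $q_1$ is $\Gamma$ with a contracted $\mathbf P^1$ inserted at the node. The line bundle on it has degree 1 on this $\mathbf P^1$ and the degrees of $M$ elsewhere, so it is very ample with $H^1=0$. The same construction at $q_2$ gives the same special curve with the same multidegree. This proves the claim.

The theorem of Kollár and Tian gives a chain of maps from $C\cup Q$ to $C'\cup Q$. A family of curves is projective étale locally on its base. So, after inserting general fibres in the chain, we may assume that each family carries a relatively ample line bundle. Replace these bundles by large powers, all of the same total degree.

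Apply the claim at each term of the chain. We obtain a chain of polarized maps from $(C\cup Q,L)$ to $(C'\cup Q,L')$, in which $L$ and $L'$ have the same multidegree on $Q$.

For $N$ large, choose $N+1$ spanning sections on each term. Since $H^1=0$, tuples of sections form a vector bundle over each base. So we obtain a chain of nodal curves in $P$.

The two copies of $Q$ in $P$ are given by the same map to $X$, and by sections of nonspecial line bundles of the same multidegree. They therefore also lie in one irreducible family. ∎

**Proposition 4.4.** *Let $C,C'\subset X$ be algebraically equivalent smooth curves. They have a complement $(R,R')$ in $X$ such that $C\cup R$ and $C'\cup R'$ are nodal, and $R$ is joined to $R'$ by a chain of smooth curves.*

*Proof.* Start with the complement $(Q,Q')$ in $P$ given by 4.3. We describe an operation that produces a new complement.

Link each term of the chain from $C\cup Q$ to $C'\cup Q'$ by general forms of one large degree. By 1.1 and 4.2, this gives a chain of smooth curves. Call its ends $R$ and $R'$. The complete intersections used at the two ends are
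$$D=C\cup Q\cup R,\qquad D'=C'\cup Q'\cup R'.$$
Now link the chain from $Q$ to $Q'$, using $D$ and $D'$ at its ends and general forms of the same degree elsewhere. This gives a chain from $C\cup R$ to $C'\cup R'$ whose other terms are smooth. So $(R,R')$ is a complement.

By 4.2(1), the map $p$ is finite on every term of the two new chains. Also, $R$ has no component over $p(C)$, and $R'$ has none over $p(C')$.

Perform the operation a second time. By 4.2(2), the map $p$ now embeds every term of both chains. Being an embedding is an open condition, so the images form chains in $X$. ∎

### d) Proof of Theorem 4.1

Apply 1.5. Then link both curves twice by general forms, using the same large degrees for both. By 4.2 with $N=0$, and by 1.4(4), we may assume that $C$ and $C'$ are smooth and have the same class in $K_1(X)$.

Take $R,R'$ as in 4.4, and put $\Delta=C\cup R$ and $\Delta'=C'\cup R'$. Comparing Euler characteristics shows that $C\cap R$ and $C'\cap R'$ have the same number $k$ of points. Let $\Sigma$ be the union of all the terms of the chain from $\Delta$ to $\Delta'$.

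We shall cancel $R$ and $R'$ by adding disjoint curves of the opposite class.

*A family of smooth threefolds.* Let $S$ be the reduced connected component of the Hilbert scheme of smooth curves that contains $R$ and $R'$. Fix $b\gg0$. By [AK], $n-3$ general forms of degree $b$ vanishing on any one of the curves $R_s$ ($s\in S$), $\Delta$ or $\Delta'$ define a smooth threefold.

Let $T$ parametrize the triples $\tau=(s,F,y)$ in which:

- $s$ is a point of $S$;
- $F$ is a tuple of $n-3$ forms of degree $b$ defining a smooth threefold $Y_\tau\supset R_s$;
- $y$ is a point of $Y_\tau$.

The map $T\to S$ is smooth and surjective with connected fibres, so $T$ is connected. Choose $\tau_0$ over $R$ with $Y_{\tau_0}\supset\Delta$, and $\tau_1$ over $R'$ with $Y_{\tau_1}\supset\Delta'$.

*A curve of the opposite class.* On the universal threefold over $T$, take a second syzygy of $\mathcal O_{R_s}$ and a third syzygy of $\mathcal O_y$, using resolutions that are split on each fibre. Both are locally free. Let $\mathcal N$ be the direct sum of the first, $k$ copies of the second, and a suitable $\mathcal O(j)$. We choose $j$ so that $\det\mathcal N_\tau$ is trivial. Then, on $Y_\tau$,
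$$[\mathcal N_\tau]\equiv[\mathcal O_{R_s}]-k[\mathcal O_y]\pmod\Xi.$$

Let $r+1$ be the rank of $\mathcal N$, and take $m\gg0$ divisible by $\deg Y_\tau$. Consider the pairs $(\tau,\varphi)$, where $\varphi:\mathcal O(-m)^r\to\mathcal N_\tau$ is good and $Z(\varphi)$ is smooth and disjoint from $\Sigma$. They form an open subset of a vector bundle over $T$, and this subset meets every fibre. So it is connected.

We obtain curves $E\subset Y_{\tau_0}$ and $E'\subset Y_{\tau_1}$, joined by a chain of smooth curves disjoint from $\Sigma$.

On $Y=Y_{\tau_0}$, the cokernel of $\varphi$ is $\mathcal I_{E,Y}(rm)$. Hence
$$[\mathcal O_E(rm)]\equiv-[\mathcal O_R]+k[\mathcal O_y]\pmod\Xi.$$
The twist can be dropped. Indeed, modulo $\Xi$ all points have the same class, and
$$\deg Y\cdot[\mathcal O_y]\equiv(1-z)^3[\mathcal O_Y]\equiv0.$$
Since $[\mathcal O_\Delta]\equiv[\mathcal O_C]+[\mathcal O_R]-k[\mathcal O_y]$, we get
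$$[\mathcal O_{\Delta\sqcup E}]\equiv[\mathcal O_C]\pmod\Xi.$$

*Conclusion.* Apply 2.5 on the smooth threefold $Y_{\tau_0}$. It shows that one passes from $C$ to $\Delta\sqcup E$ by even liaisons and one smooth deformation. The same holds for $C'$ and $\Delta'\sqcup E'$, on $Y_{\tau_1}$.

Finally, $\Delta\sqcup E$ is joined to $\Delta\sqcup E'$, and then to $\Delta'\sqcup E'$, by a chain of reduced local complete intersections. Link this chain twice by general forms of large degrees. By 1.1 and 4.2 the result is a chain of smooth curves, which is the third smooth deformation. ∎
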